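\documentclass[12pt]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{microtype}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\UG}{\operatorname{UG}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\NP}{\mathsf{NP}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\title{A Counting Proof of the Hardness of Mixed Packings with Antistrong Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A digraph is antistrong if each vertex can be joined to each other vertex by a
trail that uses forward and backward arcs in turn, beginning and ending with a
forward arc. Answering two questions of Bang-Jensen, Bessy, Jackson and
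Kriesell, Ai, Gutin, Lei and Shi [arXiv:2608.00115] proved that it is
NP-complete to decide whether an antistrong spanning subdigraph can be packed
with a strong spanning subdigraph, and likewise with a spanning subdigraph whose
underlying graph is 2-edge-connected.

We derive both theorems from one observation: in a digraph with $n$ vertices and
$3n-1$ arcs, the second subdigraph has to be a Hamiltonian cycle. Both hard
instances are built directly on the vertex set of a cubic bipartite graph. The
proofs keep every restriction in the original theorems and improve the degree
conditions. In particular, the first problem is NP-complete when all in-degrees
and out-degrees are at most three, which is best possible.
\end{abstract}

\section{Introduction}

Edge-disjoint spanning trees can be found in polynomial time, but packing two
structures of different kinds is often hard. Bern\'ath and Kir\'aly~\cite{BK}
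classified many such problems for undirected graphs, in several cases by
reductions from Hamiltonicity of cubic graphs. For digraphs, Bang-Jensen and
Yeo~\cite{BY} showed that it is NP-complete to decide whether the arcs of some
strong spanning subdigraph can be removed without disconnecting the underlying
graph. This paper concerns two mixed packing problems in which one of the
structures is antistrong.

A \emph{forward antidirected trail} in a digraph is a trail that traverses its
arcs alternately forwards and backwards, the first and the last of them
forwards. Following Bang-Jensen, Bessy, Jackson and Kriesell~\cite{BBJK}, we call
a digraph on at least three vertices \emph{antistrong} if there is such a trail
from each vertex to each other vertex. A digraph is \emph{strong} if there is a
directed path from each vertex to each other vertex, and \emph{oriented} if no
two of its arcs are opposite. The \emph{underlying graph} $\UG(D)$ is the simple
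graph on $V(D)$ in which two vertices are adjacent when some arc joins them. We
write $d^+$ and $d^-$ for out-degree and in-degree, and $\Delta^+(D)$ and
$\Delta^-(D)$ for their maxima.

Questions~9.1 and~9.2 of~\cite{BBJK} ask whether the following problems have
polynomial algorithms.

\begin{problem}\label{prob:SC}
Given a digraph $D$, decide whether it has an antistrong spanning subdigraph
$D_1$ and a strong spanning subdigraph $D_2$ with no arc in common.
\end{problem}

\begin{problem}\label{prob:2EC}
Given a digraph $D$, decide whether it has an antistrong spanning subdigraph
$D_1$ and a spanning subdigraph $D_2$, with no arc in common, such that
$\UG(D_2)$ is 2-edge-connected.
\end{problem}

Ai, Gutin, Lei and Shi~\cite{AGLS} proved that both problems are NP-complete. We
give simpler proofs of their two theorems, in the following stronger forms.

\begin{theorem}\label{thm:SC}
Problem~\ref{prob:SC} is NP-complete, even for digraphs $D$ with
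$\Delta^+(D)\le3$ and $\Delta^-(D)\le3$.
\end{theorem}

\begin{theorem}\label{thm:2EC}
Problem~\ref{prob:2EC} is NP-complete, even when $D$ is oriented, strong and
antistrong, $\UG(D)$ is 3-vertex-connected, and $d^+(v)\le4$ and $d^-(v)\le4$
hold for every vertex $v$ with at most one exception.
\end{theorem}

In~\cite{AGLS}, the first theorem has the bounds $\Delta^+(D)\le4$ and
$\Delta^-(D)\le5$, and the second allows two exceptional vertices. The first is
deduced there from the theorem of Bang-Jensen and Yeo, by substituting a
four-vertex gadget for every vertex. The second is deduced from Munaro's
theorem~\cite{Munaro} on Hamiltonian paths, by means of a seven-vertex gadget and
a separate five-vertex no-instance.

Here both theorems come from the Hamiltonian cycle problem for cubic bipartite
graphs. We place exactly $3n-1$ arcs on the $n$ vertices of such a graph. Since
$D_1$ needs $2n-1$ of them, $D_2$ can only be a Hamiltonian cycle, and this count
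does the work of the gadgets. For Theorem~\ref{thm:SC} we use the edges in both
directions, with a cyclic shift on the way back. For Theorem~\ref{thm:2EC} we add
a cycle on one colour class and a wheel on the other.

Two ideas are taken from~\cite{AGLS}: directing a bipartite graph from one class
to the other makes it reappear in the bipartite representation, and a bridge of
that representation reserves an arc for $D_1$. The bound $2n-1$ is
from~\cite{BBJK}. The resulting arc count also occurs in~\cite{AGLS}, where it
serves only to verify the five-vertex no-instance.

Section~\ref{sec:prelim} states the two results that we quote and proves the
counting lemma. Theorems~\ref{thm:SC} and~\ref{thm:2EC} are proved in
Sections~\ref{sec:strong} and~\ref{sec:2ec}. Section~\ref{sec:remarks} discusses
the degree bounds and answers a question from~\cite{AGLS}.

\section{Preliminaries}\label{sec:prelim}

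Graphs are finite and simple. Digraphs are finite and have no loops or parallel
arcs, although they may have opposite arcs. The arc from $u$ to $v$ is written
$uv$. A bipartite graph with colour classes $U,W$ and edge set $E$ is written
$(U,W;E)$; if it is cubic, then $|U|=|W|$.

The \emph{bipartite representation} $\cB(D)$ of a digraph $D$ has two vertices
$v'$ and $v''$ for each vertex $v$ of $D$, and an edge $u'v''$ for each arc $uv$.
For $X\subseteq V(D)$, put $X'=\{v':v\in X\}$ and $X''=\{v'':v\in X\}$.

\begin{theorem}[Bang-Jensen--Bessy--Jackson--Kriesell~\cite{BBJK}]\label{thm:bip}
A digraph $D$ on at least three vertices is antistrong exactly when $\cB(D)$ is
connected.
\end{theorem}

We use this characterization throughout. It shows in particular that a proposed
pair $D_1,D_2$ can be checked in polynomial time, so Problems~\ref{prob:SC}
and~\ref{prob:2EC} are in $\NP$. Our only source of hardness is the following
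classical result.

\begin{theorem}[Akiyama--Nishizeki--Saito~\cite{ANS}]\label{thm:ANS}
Deciding whether a cubic bipartite graph has a Hamiltonian cycle is NP-complete,
even for 3-vertex-connected graphs.
\end{theorem}

The connectivity restriction is needed only in Section~\ref{sec:remarks}.

\begin{lemma}\label{lem:count}
Let $D$ have $n$ vertices and $3n-1$ arcs. Let $D_1,D_2$ be arc-disjoint spanning
subdigraphs of $D$, with $D_1$ antistrong.
\begin{enumerate}
\item No arc of $D_2$ corresponds to a bridge of $\cB(D)$.
\item If $D_2$ is strong, then it is a directed Hamiltonian cycle of $D$.
\item If $\UG(D_2)$ is 2-edge-connected, then it is a Hamiltonian cycle of
$\UG(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
As a connected spanning subgraph of $\cB(D)$, the graph $\cB(D_1)$ contains every
bridge and has at least $2n-1$ edges. This proves (i) and leaves at most $n$ arcs
for $D_2$. In (ii), all in-degrees and out-degrees of $D_2$ are at least one, and
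hence exactly one. In (iii), all degrees of $\UG(D_2)$ are at least two, and
hence exactly two. In both cases connectivity gives a single cycle.
\end{proof}

\section{Packing with a strong spanning subdigraph}\label{sec:strong}

It is convenient to prescribe one edge of the Hamiltonian cycle. This is a
familiar variant of the problem (see, for example,~\cite{BK}), and we include the
routine proof.

\begin{lemma}\label{lem:edge}
Deciding whether a cubic bipartite graph has a Hamiltonian cycle through a given
edge is NP-complete.
\end{lemma}

\begin{proof}
We reduce from Theorem~\ref{thm:ANS}. Take a vertex $v$, with neighbours
$z_1,z_2,z_3$. Replace it by a $K_{2,3}$ with classes $\{x,y\}$ and
$\{v_1,v_2,v_3\}$, and add the edges $v_iz_i$. The new graph is cubic and
bipartite. Any Hamiltonian cycle of it uses exactly two of the three edges
$v_iz_i$, and so contracts to a Hamiltonian cycle of the old graph. Conversely,
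in a Hamiltonian cycle of the old graph, replace $z_ivz_j$ by
$z_iv_ixv_kyv_jz_j$, where $\{i,j,k\}=\{1,2,3\}$. After exchanging $x$ and $y$ if
necessary, we have a Hamiltonian cycle through the edge $v_1x$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SC}]
Let $G=(U,W;E)$ be a cubic bipartite graph on $n=2p$ vertices, and let $e\in E$.
Write $U=\{u_0,\dots,u_{p-1}\}$, with indices modulo $p$, so that $u_0$ is an end
of $e$. Define $D$ on $U\cup W$ by taking the two arcs
\[
   u_iw \quad\text{and}\quad wu_{i+1}
   \qquad\text{for every edge $u_iw$ of $G-e$,}
\]
and one more arc $u_0u_1$. Then $D$ has $2(3p-1)+1=3n-1$ arcs.

The graph $\cB(D)$ consists of two disjoint copies of $G-e$, joined by the bridge
$u_0'u_1''$. The first copy is on $U'\cup W''$. The second is on $U''\cup W'$,
with $u_{i+1}''$ in the role of $u_i$. The bridge joins the two copies of $u_0$,
which has degree two in $G-e$. Hence $\cB(D)$ has maximum degree three, and so
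$\Delta^+(D)\le3$ and $\Delta^-(D)\le3$.

Suppose that $G$ has a Hamiltonian cycle $C$ through $e$. The edges outside $C$
form a perfect matching $\{u_iw_i:0\le i<p\}$ of $G-e$. Their arcs form the
directed Hamiltonian cycle
\[
   D_2=u_0w_0u_1w_1\cdots u_{p-1}w_{p-1}u_0 .
\]
Let $D_1=D-A(D_2)$. Then $\cB(D_1)$ consists of two copies of the path $C-e$
joined by the bridge, so $D_1$ is antistrong.

Conversely, let $D_1,D_2$ be a solution of Problem~\ref{prob:SC} for $D$. By
Lemma~\ref{lem:count}, $D_2$ is a directed Hamiltonian cycle avoiding $u_0u_1$.
It therefore alternates between $U$ and $W$, and its arcs from $U$ to $W$ give a
perfect matching $M$ of $G-e$. Since $\cB(D_1)$ is connected and only the bridge
leaves $U'\cup W''$, the subgraph of $\cB(D_1)$ induced by $U'\cup W''$ is
connected. This subgraph is a copy of a spanning subgraph of $G-M$. Thus $G-M$ is
connected and 2-regular, so it is a Hamiltonian cycle, and it contains $e$. The
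theorem now follows from Lemma~\ref{lem:edge}.
\end{proof}

\section{Packing with a 2-edge-connected spanning subdigraph}\label{sec:2ec}

Let $G=(U,W;E)$ be a cubic bipartite graph on $n=2p$ vertices. Discarding
finitely many graphs does not affect Theorem~\ref{thm:ANS}, so we assume that
$p\ge5$. Choose non-adjacent vertices $a\in U$ and $b\in W$. Define $D$ on
$U\cup W$ by taking
\begin{itemize}
\item the $3p$ \emph{original arcs}: the edges of $G$, directed from $U$ to $W$;
\item the $2p-2$ \emph{wheel arcs}: a directed cycle with vertex set
$W\setminus\{b\}$, and an arc from each of its vertices to $b$;
\item the $p+1$ \emph{reserved arcs}: a directed cycle with vertex set $U$, and
the arc $ba$.
\end{itemize}
The digraph $D$ is oriented and has $6p-1=3n-1$ arcs.

\begin{lemma}\label{lem:wheel}
The digraph $D$ has the following properties.
\begin{enumerate}
\item Every reserved arc corresponds to a bridge of $\cB(D)$.
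\item If $X$ is a set of original arcs, at most two at each vertex of $U$, then
$D-X$ is antistrong.
\end{enumerate}
\end{lemma}

\begin{proof}
The reserved arcs correspond to the edges of $\cB(D)$ that meet $U''$. Every
vertex of $U''$ other than $a''$ has degree one, and $a''$ has two neighbours,
one of which, $b'$, has degree one. This proves (i).

For (ii), consider the component of $b''$ in $\cB(D-X)$. By the wheel arcs
entering $b$, it contains $W'\setminus\{b'\}$. By the cycle on $W\setminus\{b\}$,
it then contains all of $W''$. It contains $U'$ because every vertex of $U$ keeps
an original arc, then $U''$ by the cycle on $U$, and finally $b'$ by the arc
$ba$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2EC}]
If $G$ has a Hamiltonian cycle, let $D_2$ consist of the corresponding original
arcs. Then $\UG(D_2)$ is 2-edge-connected, and $D_1=D-A(D_2)$ is antistrong by
Lemma~\ref{lem:wheel}(ii).

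Conversely, let $D_1,D_2$ be a solution of Problem~\ref{prob:2EC} for $D$. By
Lemmas~\ref{lem:count} and~\ref{lem:wheel}(i), $\UG(D_2)$ is a Hamiltonian cycle
of $\UG(D)$ that uses no reserved arc. Its two edges at each vertex of $U$ are
therefore edges of $G$. These $2p=n$ edges are distinct, so they make up the
whole cycle, and $G$ is Hamiltonian. By Theorem~\ref{thm:ANS}, only the
restrictions on $D$ are left to check.

We have seen that $D$ is oriented, and it is antistrong by
Lemma~\ref{lem:wheel}(ii) with $X=\emptyset$. Every vertex reaches $b$ in at most
two steps, while $b$ reaches $a$, hence all of $U$, and hence all of $W$. So $D$
is strong. In $\UG(D)$, the set $W$ induces a wheel, which is 3-vertex-connected,
and every other vertex has three neighbours in $W$. So $\UG(D)$ is
3-vertex-connected. Finally, $d^+(u)=4$ and $d^-(u)\le2$ for $u\in U$, while
$d^+(w)=2$ and $d^-(w)=4$ for $w\in W\setminus\{b\}$. Thus $b$ is the only
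exceptional vertex.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

Neither degree bound in Theorem~\ref{thm:SC} can be lowered. A yes-instance of
order $n$ needs at least $(2n-1)+n$ arcs, whereas a digraph with
$\Delta^+(D)\le2$ or $\Delta^-(D)\le2$ has at most $2n$.

Ai, Gutin, Lei and Shi~\cite[Section~5]{AGLS} ask whether
Problem~\ref{prob:2EC} stays NP-complete when all degrees are bounded and their
other restrictions are kept. A small change in Section~\ref{sec:2ec} shows that
it does. Take $G$ to be 3-vertex-connected, as Theorem~\ref{thm:ANS} permits.
Write $W=\{w_0,\dots,w_{p-1}\}$, with $w_0=b$ and indices modulo $p$, and replace
the wheel arcs by
\[
   w_iw_{i+1}\quad\text{and}\quad w_iw_{i+2}\qquad(1\le i\le p-1).
\]
There are again $2p-2$ of these arcs, and no two are opposite since $p\ge5$. None
of them leaves $b$, and every vertex of $W$ reaches $b$ along them. In $\cB(D)$
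they form the path $w_2''w_1'w_3''w_2'\cdots w_{p-1}'w_{p+1}''$, which connects
all of $(W'\setminus\{b'\})\cup W''$. Hence Lemma~\ref{lem:wheel}, the
equivalence with Hamiltonicity of $G$, and the strong connectivity of $D$ follow
as before. The graph $\UG(D)$ is 3-vertex-connected because it has $G$ as a
spanning subgraph. Each vertex of $W$ now has out-degree at most two and
in-degree at most five. Therefore Problem~\ref{prob:2EC} is NP-complete for
oriented, strong and antistrong digraphs $D$ with $\UG(D)$ 3-vertex-connected,
$\Delta^+(D)\le4$ and $\Delta^-(D)\le5$.

\end{document}
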